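\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Grass}{\mathbf{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\grd}{\mathfrak{g}^r_d}
\newcommand{\sG}{\mathcal{G}^r_d}
\newcommand{\Gb}{\overline{\mathcal{G}}{}^r_d}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}_{g,1}}
\newcommand{\Mi}{\mathcal{M}^{\mathrm{irr}}_{g,1}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
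\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title[A push-forward formula in every codimension]
{Tautological classes on moduli spaces of linear series and a
push-forward formula in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the stack of pointed curves with a $\grd$ to a proper stack
over all of $\Mb_{g,1}$. We express the push-forward of any polynomial
in its tautological classes, taken against the virtual class, as an
explicit sum over stable graphs. There is no restriction on the
Brill--Noether number $\rho$ or on the codimension. For every
$\rho\ge0$ we then compute the divisor classes, with all boundary
coefficients, that come from the actual space of limit linear series.
The case $\rho=0$ of this second result is a theorem of Khosla.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

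Many interesting cycles on the moduli space of curves are images of
degeneracy loci under the forgetful map $\eta$ from the stack $\sG$ of
curves with a linear series. Their classes are known once one can push
tautological classes forward along $\eta$. Khosla \cite{Kh} did this
for three divisor classes $\alpha,\beta,\gamma$, over tree-like
curves, when $\rho=g-(r+1)(g-d+r)$ is zero.

Several other cases have been studied. Eisenbud and Harris
\cite{EH87,EH89} and Farkas and Tarasca \cite{FT} computed the
pointed and unpointed Brill--Noether divisors. Particular divisors
with $\rho=1,2$ appear in \cite{FJP}, and loci of pencils of
codimension two in \cite{Ta}. For pencils there are recursive
procedures in every codimension \cite{FP,Be}. Bae, Molcho and Pixton
\cite{BMP} showed that monomials in the tautological divisors of a
compactified Jacobian have tautological push-forward, and gave a closed
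formula for those of weight at most $2g$.

Our main result, Theorem~\ref{main}, is a formula for all $\rho$, in
all codimensions, in the Chow ring of the whole of $\Mb_{g,1}$. It
concerns the virtual class of a compactification $\Gb$ built from
stable quotients. Over smooth curves this is the usual determinantal
class, and the theorem also determines the push-forwards from the usual
compactification over irreducible curves.

Over reducible curves $\Gb$ can have extra components. In codimension
one we obtain a formula free of their contributions:
Theorem~\ref{divisors} treats Khosla's own cycle and classes for every
$\rho\ge0$, and contains his theorem for $g\geq 3$. Its case $s=t=0$
is essentially the calculation of \cite{EH89,FT}. In higher
codimension we make no claim about the closure of the main component.

Lemma~\ref{residue} below is a relative, Chow-valued form of the
residue formulas of Jeffrey--Kirwan and Martin \cite{JK,Ma}. We
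evaluate the residue by Givental's method \cite{Gi}, in the form
developed for stable quotients in \cite{MOP,PP,CK}. The test families
are those of Eisenbud and Harris.

Section~\ref{statement} states the theorems and
Section~\ref{applications} gives examples. In Section~\ref{loci} we
derive the theorems from a series of lemmas, which are proved in
Section~\ref{proofs}. The appendix shows that no component of $\sG$
maps onto a divisor of $\M_g$ when $\rho\ge0$.

\section{Statement of Theorems}\label{statement}

We work over $\C$, with rational Chow groups. Fix $g\ge2$ and
$0\le r\le d$.

\subsection{A Proper Moduli Stack}

Let $W=\C^{r+1}$ and $G=\mathrm{PGL}(W)$. Let $Q$ be the stack of
connected nodal curves $C$ of genus $g$ with a smooth point $p$, a
line bundle $L$ of degree $d$, and a map
$(s_0,\dots,s_r)\colon W\otimes\sO_C\to L$, such that
\begin{enumerate}
\item the map is surjective at the nodes and generic points of $C$;
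\item $\omega_C\otimes L(p)^{\epsilon}$ is ample for every $\epsilon>0$.
\end{enumerate}
We allow $p$ to be a base point. Thus $Q$ is the universal curve over
the space $\overline Q_g(\Proj^r,d)$ of stable quotients \cite{MOP}.
It is a proper Deligne--Mumford stack with a $G$-equivariant perfect
obstruction theory. The stabilization map $\mu\colon Q\to\Mb_{g,1}$
never contracts the component $C_p$ containing $p$.

\begin{defn}
Let $U\subset Q$ be the open substack where $W\to H^0(C_p,L)$ is
injective. Set $\Gb=[U/G]$, and let $\eta\colon\Gb\to\Mb_{g,1}$ be
induced by $\mu$.
\end{defn}

\begin{lemma}\label{proper}
$\Gb$ is a proper Deligne--Mumford stack.
\end{lemma}

\subsection{Tautological Classes}

Let $\pi$ be the universal curve, and write $\omega$ for its dualizing
sheaf and for the first Chern class of that sheaf. The bundles
$\sL=L\otimes\pi^*p^*L^\vee$ and $\sV=W\otimes p^*L^\vee$ are
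$G$-equivariant, so they descend. The \emph{tautological classes} on
$\Gb$ are the polynomials in
\[
\kappa_{a,b}=\pi_*\bigl(c_1(\sL)^a\omega^b\bigr)
\]
and in the symmetric polynomials of the Chern roots $x_0,\dots,x_r$ of
$\sV^\vee$.

The class $[Q]^\vir$ descends to a class $[\Gb]^\vir$ of dimension
$3g-2+\rho$. The virtual tangent complex relative to the Picard stack
is $\sV^\vee\otimes(R\pi_*\sL/\sV)$. Over $\M_{g,1}$ we therefore
recover $\sG$ with its determinantal class, and there Khosla's classes
are $\alpha=\kappa_{2,0}$, $\beta=\kappa_{1,1}$ and $\gamma=-\sum x_j$.

\subsection{A Push-Forward Formula}

Let $u_0=0$ and $K=\Q(u_1,\dots,u_r)$, and let $q$ and $\tau_{ab}$
($a,b\ge0$) be formal variables. Put
\[
P(h)=\prod_{j=0}^r(h-u_j),\quad e_i=P'(u_i),\quad
\Delta=\prod_{i\ne j}(u_i-u_j),\quad
f(h,z)=\sum_{a,b}\tau_{ab}h^a(-z)^b .
\]
For $\Phi\in K[h,z][[q,\tau]]$ and $0\le i\le r$, define
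\[
I_i[\Phi](z)=\sum_{n\ge0}
\frac{q^n\,\Phi(u_i+nz,z)}{P(u_i+z)\cdots P(u_i+nz)}\,
\exp\frac{f(u_i+nz,z)-f(u_i,0)}{z}.
\]
We will see that $I_i[\Phi]/I_i[1]$ is regular at $z=0$, and that the
expansion of $\log I_i[1]$ there has the form
\[
\log I_i[1]=\sum_{n\ge-1}a_{i,n}z^n .
\]

Let $\Phi_l$ be the unique element of degree at most $r$ in $h$ with
$I_i[\Phi_l]=\delta_{il}+O(1/z)$ at $z=\infty$ for all $i$. It is found
order by order, since $I_i[\Phi]\equiv\Phi(u_i,z)$ modulo $(q,\tau)$.
At $\tau=0$ it is simply $P(h)/\bigl(e_l(h-u_l)\bigr)$. Set
$R_{il}(z)=e^{-a_{i,-1}/z}I_i[\Phi_l](z)$ and
\[
\mathsf E_{ij}(z,z')=
\frac{\sum_l e_lR_{il}(z)R_{jl}(z')-\delta_{ij}e_i}{z+z'} .
\]
This will turn out to be a power series in $z$ and $z'$.

On the moduli space attached to a vertex of genus $g'$ of a stable
graph, put
\[
\mathsf V_i=\exp\Bigl(\sum_{n\ge0}(-1)^{n+1}a_{i,n}\kappa_n\Bigr)
\prod_{j\ne i}\,\sum_{n=0}^{g'}(-1)^n\lambda_n(u_i-u_j)^{g'-1-n}.
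\]
Here $\kappa_n=\pi_*(\omega^{n+1})$, where $\omega$ is twisted by the
points of attachment but not by $p$. For $\Phi\in K[h]$, define
\[
\Omega[\Phi]=\sum_{\Gamma}\frac1{|\Aut\Gamma|}\sum_{i}\iota_{\Gamma*}
\biggl(\frac{I_0[\Phi]}{I_0[1]}(-\psi)
\prod_{\nu}\mathsf V_{i(\nu)}
\prod_{\nu'\nu''}\mathsf E_{i(\nu')i(\nu'')}(-\psi',-\psi'')\biggr).
\]
The first sum is over stable graphs of genus $g$ with one leg, and
$\iota_\Gamma$ is the gluing map. The second is over labellings of the
vertices by $0,\dots,r$ which give the vertex carrying the leg the
label $0$. The products are over vertices and edges, and $\psi',\psi''$
are the cotangent classes at the two halves of an edge. Note that
$\Omega$ does not depend on $d$.

Let $\CT\colon K\to\Q$ be the constant term of the expansion in the
region $|u_1|\ll\dots\ll|u_r|$, and put
\[
\oint_d\Psi=\frac1{(r+1)!}\CT\bigl(e_0\,\Delta\cdot[q^d]\Psi\bigr).
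\]

\begin{thm}\label{main}
Let $F$ be a tautological class. Let $\sum_M F_M(h)\,\partial^M$ be the
differential operator in $\tau$ obtained from $F$ by the substitutions
\[
x_j\mapsto h-u_j,\qquad
\kappa_{a,b}\mapsto\sum_{n=0}^a\binom an(-h)^{a-n}
\frac{\partial}{\partial\tau_{nb}} .
\]
Then, in $A^*(\Mb_{g,1})$,
\[
\eta_*\bigl(F\cap[\Gb]^\vir\bigr)
=\oint_d\ \sum_M\partial^M\Omega[F_M]\Big|_{\tau=0}.
\]
In particular, this class lies in the tautological ring.
\end{thm}

\subsection{Divisor Classes}

Let $\Mt\supset\Mi$ be the stacks of tree-like and of irreducible
stable curves. Let $\Jb\to\Mt$ be the compactified Jacobian of
torsion-free sheaves that are invertible at the separating nodes, of
degree $d$ on $C_p$ and of degree $0$ on the other components. In this
subsection $\sL$ is the universal line bundle on the quasi-stable curve
over $\Jb$, trivialized along $p$, and
\[
\alpha=\pi_*\bigl(c_1(\sL)^2\bigr),\qquad
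\beta=\pi_*\bigl(c_1(\sL)\,\omega\bigr).
\]

Let $\Grass\to\Jb$ be the Grassmannian of $(r+1)$-dimensional subspaces
$\sV$ of the $d$-jets of $\sL$ at $p$. Over $\Mi$ it contains the stack
of linear series. For $\rho\ge0$, let $[\sG]$ be the closure in
$\Grass$ of the part of that stack lying over the locus where it is
flat. The line bundle and marked aspect of \cite{Kh} map the stack of
limit linear series to $\Grass$, and carry the cycle used there to
$[\sG]$. So the push-forwards below are those of \cite{Kh}.

Put $X=x_0\cdots x_r$ and $y_n=\sum_jx_j^{-n}$. For a symmetric Laurent
polynomial $\Psi$, let $\int\Psi$ be the coefficient of $X^d$ in
$\Psi\prod_{i\ne j}(x_i-x_j)/(r+1)!$. If $\Psi$ is a polynomial, this is
its degree on the Grassmannian of $r$-planes in $\Proj^d$. With formal
variables $s$ and $t$, set
\[
w=s+y_1,\qquad v=-y_2/w,\qquad k=t+y_1+v,\qquad m=2y_3/w-v^2 .
\]

\begin{thm}\label{divisors}
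Let $g\ge3$ and $\rho\ge0$, and let $\phi$ be a symmetric polynomial in
the $x_j$. Modulo classes of codimension at least two,
\[
\eta_*\bigl(\phi\,e^{(t\beta-s\alpha)/2}\cap[\sG]\bigr)
=\int\phi X^g\Bigl(w^g+\frac{w^{g-1}}2
\Bigl(A_\lambda\lambda+A_\psi\psi+\sum_{i=0}^{g-1}A_i\delta_i\Bigr)\Bigr).
\]
Here, for $i>0$, the marked component of $\delta_i$ has genus $i$, and
\begin{align*}
A_\lambda&=3k^2-v^2-3m+6y_2-2wy_1,\\
A_\psi&=-(dw-gk)\bigl(dw-(g-1)k\bigr)-(d-g)y_2-gm,\\
12A_0&=w^2-3k^2+v^2+4m-6y_2,\\
A_{g-n}&=n(m-y_1^2)+n(n-1)\bigl(k^2-wy_1+2y_2-y_3/w\bigr)
\qquad(1\le n\le g-1).
\end{align*}
\end{thm}

\section{Applications}\label{applications}

Let $\sigma_b$ be a Schur polynomial. By Frobenius' formula,
$\int\sigma_bX^gy_{n_1}y_{n_2}\cdots$ is the value, on the cycle type
$(n_1,n_2,\dots)$, of the irreducible character whose partition has
parts $b_j+g-d+r$. It is zero if a part is negative or if the sizes
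differ. Thus the coefficients in Theorem~\ref{divisors} are
combinations of character values on permutations that move at most four
letters.

\subsection{The Case $\rho=0$}

Take $s=t=0$ and let $N=\int X^gy_1^g$, the degree of $\eta$. The
character of the rectangle on a transposition gives
$\int X^gy_1^{g-1}k=dN/(g-1)$. Differentiating the theorem in $t$, we
get
\[
\eta_*\beta=\frac{dN}{2(g-1)}\Bigl(12\lambda-\delta_0
+4\sum_{i=1}^{g-1}(g-i)(g-i-1)\delta_i-2(g-1)\psi\Bigr),
\]
as in \cite{Kh}. Differentiating in $s$ gives $\eta_*\alpha$, and
$\phi=-\sigma_1$ gives $\eta_*\gamma$. For instance, if
$(g,r,d)=(6,2,6)$, the character $(3,2,2)$ shows that the coefficient
of $\lambda$ in $\eta_*\gamma$ is $-\frac12(21+5+18)=-22$, again as in
\cite{Kh}.

\subsection{Positive Brill--Noether Number}

If $\rho=1$ and $N'$ is the number of standard tableaux on the
$(r+1)\times(g-d+r)$ rectangle, then
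\[
\eta_*\beta^2=N'\Bigl(12\lambda-\delta_0
+4\sum_{i=1}^{g-1}(g-i)(g-i-1)\delta_i-4g(g-1)\psi\Bigr).
\]
For $(g,r,d)=(3,1,3)$ one finds
$\eta_*\alpha^2=-36\lambda+3\delta_0-40\delta_1-4\delta_2$. This can
be checked directly on the family of pencils $|K_C-x|$.

\subsection{Brill--Noether Loci}

Only the graph with no edges contributes on $\M_{g,1}$. For $\rho<0$,
the virtual class of the locus of smooth curves with a $\grd$ is
therefore $\oint_d\mathsf V_0|_{\tau=0}$, in codimension $-\rho$.

For $(g,r,d)=(3,1,2)$ the full graph sum is
$9\lambda-\delta_0-2\delta_2$. It exceeds the pull-back of the
hyperelliptic divisor by $3\delta_1+\delta_2$. So the extra components
of $\Gb$ do contribute, and Theorem~\ref{divisors} needs a separate
argument along $\delta_1,\dots,\delta_{g-1}$.

\subsection{Irreducible Curves}

Lemma~\ref{jacobian} reduces push-forwards from the stack of
torsion-free linear series over $\Mi$ to push-forwards from $\Jb$. It
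also identifies $\Jb$ in large degree with one of our stacks. Twisting
by $p$ changes the degree, and changes the tautological classes by
explicit expressions involving $\psi$. Hence Theorem~\ref{main}
computes all these push-forwards, in every codimension.

\section{Fixed Loci and Special Families}\label{loci}

\subsection{Reduction to a Torus}

Let $T$ be the group of diagonal matrices with first entry $1$. It is a
maximal torus of $G$, and acts on $W$ with weights $u_0,\dots,u_r$. On
$Q$ put $\ell=c_1^T(L)$, $h=p^*\ell$ and
$\kappa_f=\pi_*f(\ell,-\omega)$. Then $x_j=h-u_j$.

The $d$-jet of $s_j$ at $p$ is an invariant section of a bundle with
Euler class
\[
B_j=\prod_{n=0}^d(h-u_j+n\psi).
\]
It vanishes exactly when $s_j$ vanishes on $C_p$. The jets never all
vanish, so $B_0\cdots B_r$ acts as zero. As $\psi$ is nilpotent, the
Chinese remainder theorem gives a homogeneous element
$\varepsilon\in\Q[u_1^{\pm1},\dots,u_r^{\pm1},\psi,h]$ of degree zero
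with
\[
\varepsilon\equiv1\pmod{B_0},\qquad
\varepsilon\equiv0\pmod{B_1\cdots B_r}.
\]

\begin{lemma}\label{residue}
If $\xi\in A_*^G(Q)$ restricts to $\bar\xi\in A_*(\Gb)$, then
\[
(r+1)!\,\eta_*\bar\xi=\CT\bigl(e_0\,\Delta\,\mu_*(\varepsilon\cap\xi)\bigr).
\]
\end{lemma}

\subsection{Computations on the Fixed Loci}

We recall the virtual localization formula for stable quotients
\cite{GP}, \cite[Section~7]{MOP}. A $T$-fixed curve has two kinds of
pieces.

A \emph{cover} is a rational component without base points which covers
a coordinate line, totally ramified over its two fixed points. It
contributes a scalar that depends only on the line and the degree.

A \emph{contracted piece} with label $i$ is a maximal connected
subcurve on which only $s_i$ is nonzero. Suppose it has genus $g'$ and
$l$ points of attachment, and that the divisor $D$ of $s_i$ has degree
$n$. It varies in $\Mb_{g',l|n}/S_n$, where $\Mb_{g',l|n}$ is the
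Hassett space with $l$ heavy and $n$ light points. If the piece
contains $p$, then $p$ is one more light point. Including
$q^ne^{\kappa_f}$, the piece contributes
\begin{equation}\label{contribution}
\frac{q^ne^{\kappa_f}}
{\prod_{j\ne i}e\bigl(R\pi_*\sO(D)\otimes\C_{u_i-u_j}\bigr)}
\prod_{a=1}^l\frac{e_i}{\theta_a-\psi_a},
\end{equation}
where the $\theta_a$ are the tangent weights of the adjacent covers. A
node between two covers contributes $e_i/(\theta_1+\theta_2)$. We count
it as the case $(g',l,n)=(0,2,0)$.

\begin{lemma}\label{vertex}
The series $z\log I_i[1]$ and $I_i[\Phi]/I_i[1]$ are regular at $z=0$.
Sum \eqref{contribution} over $n$ and push forward by forgetting $D$.
If $(g',l)=(0,2)$ and $p$ is absent, the result is
\[
\frac{e_i\exp(a_{i,-1}/\theta_1+a_{i,-1}/\theta_2)}{\theta_1+\theta_2}.
\]
In all other cases it is
\[
\mathsf V_i\prod_{a=1}^l\frac{e_i\exp(a_{i,-1}/\theta_a)}{\theta_a-\psi_a}.
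\]
If $p$ is present, inserting $\Phi(h)$ multiplies this by
$(I_i[\Phi]/I_i[1])(-\psi)$.
\end{lemma}

\begin{lemma}\label{edge}
Consider the fixed chains of rational curves from the $i$-th to the
$j$-th fixed point which begin and end with a cover. Let
$\theta,\theta'$ be the tangent weights at the ends. The sum of their
contributions, each multiplied by
\[
\frac{e_i\exp(a_{i,-1}/\theta)}{\theta+z}\cdot
\frac{e_j\exp(a_{j,-1}/\theta')}{\theta'+z'},
\]
is $\mathsf E_{ij}(z,z')$. It depends on $f$ only through $f(h,0)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $c_1(\sL)=\ell-h$, we have
$F=\sum_MF_M(h)\,\partial^Me^{\kappa_f}|_{\tau=0}$ on $Q$. By
Lemma~\ref{residue} it suffices to show that
\[
\mu_*\bigl(\varepsilon\,\Phi(h)e^{\kappa_f}\cap[Q]^\vir\bigr)
=[q^d]\,\Omega[\Phi].
\]
We apply virtual localization. On a fixed locus, $p$ lies on a
contracted piece, say with label $i$. The $B_j$ with $j\ne i$ are
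invertible there, so $B_i=0$ and $\varepsilon=\delta_{i0}$.

Each fixed locus determines a labelled stable graph. The vertices are
the contracted pieces other than the unmarked ones with
$(g',l)=(0,2)$, and the edges are the chains joining them. Fix the
graph. Sum over the degrees at the vertices by Lemma~\ref{vertex}, and
then over the chains by Lemma~\ref{edge}. The result is the term of
that graph in $\Omega[\Phi]$.
\end{proof}

\subsection{Computations on the Special Families}

Write $E=R\pi_*\sL$ on $\Jb$.

\begin{lemma}\label{jacobian}
The following hold over $\Mi$.
\begin{enumerate}
\item The product of $\phi$ with the determinantal class of the stack
of torsion-free $\grd$'s pushes forward on $\Jb$ to
\[
\int\phi X^g\exp\sum_{n\ge1}(-1)^n(n-1)!\,\ch_n(E)\,y_n .
\]
\item If $r>g$ and $d=g+r$, then $\Gb=\Jb$ compatibly with $\sL$.
Moreover $\sV=E$, and the virtual class is the fundamental class.
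\end{enumerate}
\end{lemma}

Now assume $g\ge3$ and $\rho\ge0$. Write the part of codimension one of
the left side of Theorem~\ref{divisors} in the standard basis as
\[
\mathsf D=b_\lambda\lambda+b_\psi\psi+\sum_ib_i\delta_i,
\]
and abbreviate $\langle H\rangle=\frac12\int\phi X^gw^{g-1}H$.

\begin{lemma}\label{irreducible}
Theorem~\ref{divisors} holds in codimension zero, and
$b_\lambda=\langle A_\lambda\rangle$, $b_\psi=\langle A_\psi\rangle$,
$b_0=\langle A_0\rangle$.
\end{lemma}

\begin{lemma}\label{pencil}
Let $j\colon\Proj^1\to\Mt$ be obtained by attaching a general pencil of
plane cubics, along a base point, to a general point $o$ of a general
pointed curve $(C',p)$ of genus $g-1$. Then
$\deg j^*\mathsf D=\langle s^2\rangle$.
\end{lemma}

\begin{lemma}\label{flag}
Let $i\colon\Mb_{0,g+1}\to\Mt$ attach fixed elliptic tails at $g$ of the
marked points. Then $i^*\mathsf D=\langle A^\circ\rangle\,i^*\psi$,
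where, with $\chi=d+1-g$,
\[
A^\circ=\bigl(td(2g-1)-sd^2\bigr)w-\chi(\chi-1)wy_1-(2\chi-1)gy_2
-gy_1^2-g(g-1)y_3/w .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{divisors}]
On the pencil, $\lambda,\delta_0,\delta_{g-1}$ have degrees $1,12,-1$,
and the other basis classes have degree zero. Hence
\[
b_{g-1}=\langle A_\lambda+12A_0-s^2\rangle=\langle m-y_1^2\rangle .
\]
For $2\le n\le g-1$, let $\epsilon_n$ be the boundary divisor of
$\Mb_{0,g+1}$ on which the component not containing $p$ has $n$ marked
points. By \cite[Lemma~4.7]{Kh}, applied to $g+1$ points, these classes
are independent, and
\[
i^*\delta_{g-1}=-\sum_n\frac{n(g-n)}{g-1}\epsilon_n,\qquad
i^*\psi=\sum_n\frac{n(n-1)}{g(g-1)}\epsilon_n .
\]
Also $i^*\delta_{g-n}=\epsilon_n$ and $i^*\lambda=i^*\delta_0=0$. So
Lemma~\ref{flag} gives
\[
b_{g-n}=\frac{n(g-n)}{g-1}\,b_{g-1}
+\frac{n(n-1)}{g(g-1)}\langle A^\circ-A_\psi\rangle .
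\]
Using $wk=tw+wy_1-y_2$, we find
\[
A^\circ-A_\psi=g(m-y_1^2)+g(g-1)\bigl(k^2-wy_1+2y_2-y_3/w\bigr).
\]
Therefore $b_{g-n}=\langle A_{g-n}\rangle$.
\end{proof}

\section{Proofs of Lemmas}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{proper}]
In the automorphism group of a point of $\Gb$, a subgroup of finite
index acts trivially on the stable model, and so on $C_p$. It then acts
on $W\subset H^0(C_p,L)$ by scalars, and so consists of automorphisms of
a point of $Q$. Thus the stabilizers are finite.

We check the valuative criterion over $R=\C[[\varpi]]$, allowing finite
base change. Take a point $(C,p,L,V)$ over the fraction field. In the
stable model of $(C,p)$ over $R$, let $\sO_\nu$ be the local ring at the
generic point of the marked component of the special fiber. It is a
discrete valuation ring with uniformizer $\varpi$. Trivialize $L$ at the
generic point of $C_p$. Then $V_R=V\cap\sO_\nu$ is a lattice in $V$,
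well defined up to a power of $\varpi$.

A basis of $V$ gives a point of $Q$, which has a unique limit. At
$\sO_\nu$ this limit is obtained by scaling the basis by a common power
of $\varpi$. So the limit lies in $U$ if and only if the basis is
proportional to a basis of $V_R$. Such bases exist, and any two differ
by an element of $G(R)$. This proves existence and uniqueness of the
limit in $[U/G]$.
\end{proof}

We will twice use the following fact, which is checked on monomials. If
$\Psi$ is a Laurent polynomial in the $x_j=h-u_j$, then
\begin{equation}\label{coefficient}
\CT\bigl(e_0\Res_{h=0}\Psi\,dh\bigr)
\ \text{ is the coefficient of $X^{-1}$ in $\Psi$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{residue}]
For $\xi\in A^T_*(Q)$ put
$\Lambda(\xi)=\CT(e_0\,\mu_*(\varepsilon\cap\xi))$. Let $Z_j\subset Q$ be
the locus where $s_j$ vanishes on $C_p$.

First, $\Lambda$ kills classes supported on $Z_j$. Indeed,
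$\prod_{i\ne j}B_i$ acts as zero on $Z_j$. For $j=0$ this gives
$\varepsilon=0$. For $j>0$ it allows us to replace $\varepsilon$ by the
analogous element defined without $B_j$, which does not involve $u_j$.
Then $\mu_*(\varepsilon\cap\xi)$ has no negative powers of $u_j$. Since
$u_j$ divides $e_0$, the constant term vanishes.

Next, $\Lambda(\Delta\xi)=0$ if $\xi$ is supported on $Q\setminus U$. Let
$\widetilde Z\subset Q\times\Proj W$ parametrize the lines in $W$ that
vanish on $C_p$. It is projective and surjective over $Q\setminus U$, so
$\xi$ lifts to $\widetilde Z$. By localization on $\Proj W$, the class
$\Delta\in A_T^*(\Proj W)$ is a combination of the fixed points with
polynomial coefficients. Hence $\Delta\xi$ is a sum of classes
supported on the $Z_j$.

By excision, both sides of the lemma now depend only on $\bar\xi$. We
may take $\bar\xi=[S]$ for an integral closed substack $S$, and take for
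$\xi$ the closure of its preimage in $U$. The degree of $e_0\Delta$ is
$\dim G$, so both sides come from $A_{\dim S}(\eta(S))$. They vanish
unless $S\to\eta(S)$ is generically finite. In that case they are
multiples of $[\eta(S)]$, and we compare them over a general point $b$
of $\eta(S)$. By generic flatness, the fiber of $\xi$ is the closure of
the $G$-orbits corresponding to the points of $S_b$. On both sides each
orbit is weighted by the inverse of the order of its stabilizer.

It remains to treat the orbit map $G\to Q_b$ of one point $(C,p,L,V)$.
View $G$ as an open subset of $\Proj=\Proj\Hom(W,V)$. Let $\widetilde G$
be the normalization of $Q_b\times\Proj$ in $G$. We must show that
$\Lambda(\Delta[\widetilde G])=(r+1)!$.

Near $p$, the universal curve over $\widetilde G$ is a product
$\widetilde G\times C^\circ$. It carries two line bundles with a map
from $W$: the one coming from $Q$, and $\sO_\Proj(1)\boxtimes L$. They
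are identified over $G$, and both are generated by $W$ at the generic
point of every fiber. So the identification extends in codimension one,
and by normality it extends everywhere. Thus $h$ is the hyperplane class
of $\Proj$. As $\psi=0$ here and $d\ge r$,
\[
\mu_*(\varepsilon\cap[\widetilde G])=\int_\Proj\varepsilon
=\Res_{h=0}\frac{dh}{P(h)^{r+1}} .
\]
By \eqref{coefficient}, $\Lambda(\Delta[\widetilde G])$ is the coefficient
of $X^r$ in $\prod_{i\ne j}(x_i-x_j)$. This is $(r+1)!$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{vertex}]
Write $R\pi_*\sO(D)=R\pi_*\sO+\pi_*\sO_D(D)$. The first summand gives
the Hodge factor in $\mathsf V_i$. This factor and
$\exp\pi_*f(u_i,-\omega)$ are pulled back under the map forgetting $D$.
By Grothendieck--Riemann--Roch,
\[
\ch\pi_*\sO_D(D)=\pi_*\Bigl((e^D-1)\frac{z}{1-e^{-z}}\Bigr),
\qquad z=-\omega .
\]
So what remains of the first fraction in \eqref{contribution} is
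$q^nY_n$, where $Y_n=e_i^{-n}\exp\pi_*H(D,z)$ for a fixed power series
$H$ divisible by $D$.

Let $z_b$ be the value of $-\omega$ at the $b$-th light point, and let
$D_S$ be the locus where the light points in $S$ coincide. On $D_S$ the
$z_b$ with $b\in S$ have a common value $z$. We have
$D_SD_{S'}=z^{|S\cap S'|-1}D_{S\cup S'}$ if $S$ meets $S'$, and
\[
\pi_*(D^az^c)=\sum_bz_b^c\Bigl(z_b+\sum_{b'\ne b}D_{bb'}\Bigr)^{a-1}
\qquad(a\ge1).
\]
Expand $Y_n$ by these rules and group the factors that share a point.
This gives
\[
Y_n=\sum_{\text{partitions of }\{1,\dots,n\}}\ \prod_{\text{blocks }S}
c_{|S|}(z)D_S
\]
for power series $c_1,c_2,\dots$ independent of $n$, $g'$ and $l$. Put
$c(z)=\sum c_n(z)q^n/n!$.

The rules are respected by the substitution $z_b\mapsto z$,
$D_S\mapsto z^{|S|-1}$. It sends $\pi_*H(D,z)$ to $H(nz,z)/z$, and
$\ch\pi_*\sO_D(D)$ to $e^z+\dots+e^{nz}$. Apply it to
$\sum_nq^nY_n/(n!z^n)$ and use the exponential formula. We obtain
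\[
z\log I_i[1]=c(z)+f(u_i,z)-f(u_i,0).
\]
In particular $c(0)=a_{i,-1}$. If we insert $\Phi(h)$, where
$h=u_i+\sum_bD_{pb}$, there is one further block, the one containing
$p$. The same substitution shows that its generating series is
$I_i[\Phi]/I_i[1]$. It is to be evaluated at $z_p=-\psi$. This also
proves the two regularity statements.

After restricting to the diagonals, we are left with $N$ light points
other than $p$, each carrying the class $c(z_b)$, summed with weight
$1/N!$. On $\Mb_{0,2|N}$ the $z_b$ vanish, and
$\int\psi_1^a\psi_2^{N-1-a}=\binom{N-1}a$. This gives the first formula.

In the other cases, let $\bar\psi_a$ be the class pulled back by
forgetting the $N$ points. Then $\psi_a-\bar\psi_a$ is the sum of the
divisors on which the $a$-th heavy point lies on a rational tail with a
nonempty set $S$ of those points. Write
\[
\frac1{\theta_a-\psi_a}=\frac1{\theta_a-\bar\psi_a}
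\Bigl(1+\frac{\psi_a-\bar\psi_a}{\theta_a-\psi_a}\Bigr).
\]
The tail integrates to $(c(0)/\theta_a)^{|S|}$, and the sum over $S$
gives $\exp(a_{i,-1}/\theta_a)$. The space of the remaining light points
maps birationally to a fiber power of the universal curve, and the $z_b$
are pulled back from there. These points give $\exp\pi_*c(-\omega)$.
Together with $\exp\pi_*f(u_i,-\omega)$, this is the exponential factor
in $\mathsf V_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{edge}]
Let $\mathsf E'_{ij}$ be the sum in question, and let $[i]$ be the class
of the $i$-th fixed point of $\Proj^r$. Let $\{\ ,\ \}$ denote the sum
over $n\ge1$ of $q^n$ times the virtual integral over
$\overline Q_{0,2}(\Proj^r,n)$, with $e^{\kappa_f}$ inserted. Here
$\omega$ is twisted by the markings. It is then trivial, so only
$f(h,0)$ enters. Put
\[
S_{il}(z)=\delta_{il}+\Bigl\{\frac{[i]}{z-\psi_1},\frac{[l]}{e_l}\Bigr\},
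\qquad
N_{ij}=\frac{\delta_{ij}e_i}{z+z'}
+\Bigl\{\frac{[i]}{z-\psi_1},\frac{[j]}{z'-\psi_2}\Bigr\}.
\]
Localization, with the first formula of Lemma~\ref{vertex} applied at
the two ends, gives
\[
N_{ij}=e^{a_{i,-1}/z+a_{j,-1}/z'}
\Bigl(\frac{\delta_{ij}e_i}{z+z'}+\mathsf E'_{ij}\Bigr).
\]
On the stack of two-pointed rational chains, $\psi_1+\psi_2$ is the
boundary divisor. Write
$z+z'=(z-\psi_1)+(z'-\psi_2)+(\psi_1+\psi_2)$, and use the splitting of
the virtual class along the boundary. We get
\[
(z+z')N_{ij}=\sum_le_lS_{il}(z)S_{jl}(z').
\]
So it suffices to prove that $S_{il}=I_i[\Phi_l]$. Setting $z'=-z$ gives
\begin{equation}\label{unitary}
\sum_le_lS_{il}(z)S_{jl}(-z)=\delta_{ij}e_i .
\end{equation}

Consider the proper stack of stable quotients on a parametrized
$\Proj^1$ with one marking lying over $\infty$ \cite{CK}. The marking is
not a base point, and may lie at the end of a rational chain attached
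at $\infty$. Let $\C^*$ act with tangent weight $z$ at $0$. Integrate
$\Phi(\ell|_0,z)e^{\kappa_f}$, with $[l]/e_l$ at the marking, and sum
over the degree. By properness, the result $J_l$ has coefficients
polynomial in $z$.

On a $T\times\C^*$-fixed locus, the parametrized component has a label
$i$ and a base point of some order $n$ at $0$. On this component the
deformations of $s_j$ have weights $u_i-u_j+az$ for $0\le a\le n$, with
the zero weight omitted. Also $\ell|_0=u_i+nz$, and $\kappa_f$
contributes $\bigl(f(u_i+nz,z)-f(u_i,0)\bigr)/z$. Smoothing the node at
$\infty$ has weight $-z-\psi_1$. Hence
\[
J_l=\sum_ie_i^{-1}I_i[\Phi](z)\,S_{il}(-z),
\]
and \eqref{unitary} gives $I_j[\Phi]=\sum_lS_{jl}\,e_lJ_l$.

Now take $\Phi=\Phi_n$. Since $S=1+O(1/z)$, we get
$e_lJ_l=\delta_{ln}+O(1/z)$. The left side is polynomial in $z$, so it
equals $\delta_{ln}$. Thus $I_j[\Phi_n]=S_{jn}$.
\end{proof}

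\begin{proof}[Proof of Lemma~\ref{jacobian}]
Represent $E$ by a map of bundles $E_0\to E_1$. The linear series form
the zero locus of $\sV\to E_1$ in the Grassmannian of $E_0$. By the
Gysin formula for Grassmann bundles, the push-forward in (1) is the
coefficient of $X^{-1}$ in
\[
\frac{\phi}{(r+1)!}\prod_{i\ne j}(x_i-x_j)
\prod_j\frac{e(E_1\otimes\C_{x_j})}{e(E_0\otimes\C_{x_j})},
\]
expanded at $x_j=\infty$. As $E$ has rank $d+1-g$, this is the stated
expression.

For (2), take a point of $\Gb$ whose stable model is irreducible.
Suppose that rational chains of total degree $n'$ are inserted at $n$
nodes, so that $n'\ge n$. The bundle $L|_{C_p}$ has more than $g$
sections, so it is nonspecial. Therefore $r\le(d-n')-(g-n)$, and $n'=n$.
So each chain is a single curve of degree one, and $V=H^0(L)$.
Conversely, for any such $(C,L)$ the bundle $L|_{C_p}$ is very ample and
nonspecial, because $d\ge2g+1$. Then $H^1(L)=0$, and
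$H^0(L)=H^0(L|_{C_p})$ generates $L$. So $\Gb$ is the quasi-stable
description of $\Jb$, and it is unobstructed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{irreducible}]
We work on $\Mi$, modulo codimension two.

\emph{Step 1.} We evaluate Theorem~\ref{main} for
$F=\phi\,e^{t\kappa_{1,1}/2}$, and so take $s=0$. First let $\tau=0$.
The series $I=I_0[1]$ satisfies $P(zq\partial_q)I=qI$, and
$I_0[\Phi]=\Phi(zq\partial_q)I$. At order $z^0$ the differential equation
says that $h=q\partial_qa_{0,-1}$ is the root of $P(h)=q$ that vanishes
at $q=0$. Use $h$ as a coordinate, with $x_j=h-u_j$, and let primes
denote $\partial_h$. Then
\[
w=P'/P,\quad v=w'/w,\quad m=v',\quad P''/P'=w+v,\quad
q\partial_q=w^{-1}\partial_h .
\]
The orders $z^1$ and $z^2$, with $a_{0,n}=0$ at $q=0$, give
\[
e^{-2a_{0,0}}=\frac{P'}{e_0},\qquad
12a_{0,1}+\sum_{j\ge1}\frac1{u_j}=\frac{w^2+2v^2-3m}{2w}.
\]
Consequently
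\begin{equation}\label{firstorder}
I_0[\Phi]/I=\Phi+\frac z{2w}\bigl(\Phi''-(w+v)\Phi'\bigr)+O(z^2).
\end{equation}
Apply this to
$\sum_le_l\Phi_l(h)\Phi_l(h_1)=\bigl(P(h)-P(h_1)\bigr)/(h-h_1)$. At
$h_1=h$, this function and its first two derivatives in $h$ are $P'$,
$P''/2$ and $P'''/3$. We find
\[
\frac{\mathsf E_{00}(0,0)}{e_0}
=a_{0,1}+\frac1{2w}\Bigl(\frac{wv+m}3-\frac{(w+v)^2}6\Bigr).
\]

Now let $f=-thz/2$ and $\Phi=\phi\,e^{-(g-1)th}$. The edge terms do not
change. The effect on $I_0[\ \cdot\ ]$ is to multiply its argument by
$e^{-th/2}$. By \eqref{firstorder}, $a_{0,0}$ decreases by $th/2$, and
$a_{0,1}$ increases by $\bigl(k^2-(w+v)^2\bigr)/8w$. The leg term becomes
$\Phi-\psi(\Phi''-k\Phi')/2w$. Add the graph with no edges to the graph
with one loop, using $\kappa_1=12\lambda-\delta_0$. With
$\nabla=\partial_h-(g-1)t$, the result is
\[
\Omega[\Phi]=(Xw)^{g-1}\Bigl(\phi+\frac1{2w}
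\bigl(\phi A_\lambda\lambda+\phi A_0\delta_0
-(\nabla^2\phi-k\nabla\phi)\psi\bigr)\Bigr).
\]

We have $[q^d]\Omega=\Res_{h=0}\Omega P'P^{-d-1}dh$, so
\eqref{coefficient} gives $\oint_d\Omega=\int Xw\,\Omega$. The operator
$\partial_h=\sum\partial/\partial x_j$ kills $\prod(x_i-x_j)$, and
integration by parts gives
\[
\int X^gw^{g-1}H\,\nabla\phi
=\int X^gw^{g-1}\phi\,\bigl((dw-(g-1)k)H-H'\bigr).
\]
Applying this twice turns $-(\nabla^2\phi-k\nabla\phi)$ into
$\phi A_\psi$. So the formula of Theorem~\ref{divisors}, with $s=0$,
holds for $[\Gb]^\vir$ over $\Mi$.

\emph{Step 2.} Treat the $y_n$ as independent variables. Let $H_d(t,y)$
be the push-forward from $\Jb$ of
\[
e^{t\beta/2}\exp\sum_{n\geq1}(-1)^n(n-1)!\,\ch_n(E)\,y_n .
\]
Modulo codimension two, it is a polynomial in $t,y_1,\dots,y_{g+1}$. It
is also polynomial in $d$. Indeed, twisting by $p$ and renormalizing
replaces $\beta$ by $\beta+(2g-1)\psi$, and $\ch E$ by $e^\psi\ch E+1$.

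Let $d=g+r$ with $r>g$. By Lemma~\ref{jacobian} and Step~1, $H_d$ and
\begin{equation}\label{universal}
w^g+\tfrac12w^{g-1}(A_\lambda\lambda+A_\psi\psi+A_0\delta_0)\Big|_{s=0}
\end{equation}
have the same integral against $\phi X^g$ for every $\phi$. For this
value of $d$, the bases $\sigma_b(x)$ and $\sigma_b(x^{-1})$ are dual
under that pairing, and $y_1,\dots,y_{g+1}$ are algebraically
independent. Hence $H_d$ equals \eqref{universal} for large $d$, and so
for every $d$.

Finally $\ch_1E=(\alpha-\beta)/2+\lambda$. Inserting $e^{-s\alpha/2}$
therefore replaces $H_d$ by $e^{s\lambda}H_d(t-s,y_1+s,y_2,\dots)$, which
is the expression \eqref{universal} without the restriction $s=0$. By
Proposition~\ref{nodivisor}, the determinantal class equals $[\sG]$
outside codimension two in $\Mi$. Lemma~\ref{jacobian}(1) finishes the
proof.
\end{proof}

For the remaining proofs we recall three facts about limit linear series
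\cite{EH86}, \cite[Section~1]{EH87}. The \emph{weight} of a vanishing
sequence $a_0<\dots<a_r$ is $\sum(a_j-j)$.
\begin{enumerate}
\item[(a)] On a general pointed curve of genus $g'$, the series of
weight at least $n$ at the point form a set of dimension at most
$\rho(g',r,d)-n$.
\item[(b)] On a tree of rational curves, the weights of a limit series
at distinct smooth points add up to at most $(r+1)(d-r)$.
\item[(c)] Suppose the aspect on a tail attached at $o$ has sheaf
$M(do)$. By the compatibility condition, the adjacent aspect has
$a_j\ge\min\{n:h^0(M(no))>j\}$ at $o$. For a tail of arithmetic genus
one, its weight is thus at least $r$, and at least $r+1$ if $M$ is
nontrivial.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{pencil}]
Let $\sE\to\Proj^1$ be the elliptic surface and $\Sigma$ its zero
section. The pull-back of $\Grass$ is $\Grass'\times\sE$, where
$\Grass'$ is a Grassmann bundle over $\Pic^d(C')$. By (a) and (c), the
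refined pull-back $j^![\sG]$ is supported on
$(G_0\times\Sigma)\cup(G_1\times\sE)$, where $\dim G_0\le\rho$ and
$\dim G_1\le\rho-1$. It has dimension $\rho+1$, so it has the form
$Z_0\times\Sigma+Z_1\times\sE$.

The bundle $\sV$ and the class $\beta$ come from $\Grass'$. On the tail,
$\sL$ is the bundle of the diagonal minus the zero section, up to a
pull-back from the base. Hence $\alpha=\alpha'-2\vartheta$, where
$\alpha'$ comes from $\Grass'$ and $\vartheta$ is $\Sigma$ plus a fiber.
Put $F'=\phi\,e^{(t\beta-s\alpha')/2}$. As $\vartheta\cdot\Sigma=0$ and
$\vartheta^2=1$,
\[
\deg j^*\mathsf D=\frac{s^2}2\int_{Z_1}F' .
\]
The last integral is also the degree of
$\vartheta\,\phi\,e^{(t\beta-s\alpha)/2}$ on the restriction of $[\sG]$ to
a general point of the pencil.

On the Jacobian of a smooth curve we have $\alpha=-2\Theta$, $\beta=0$
and $\ch E=d+1-g-\Theta$ in cohomology. By Lemma~\ref{jacobian}(1),
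$\phi$ pushes forward to $\int\phi X^ge^{y_1\Theta}$. This identity and
those for $\alpha$ and $\beta$ specialize to curves of compact type. On
our curve $\vartheta\,\Theta^{g-1}=(g-1)!$. So
$\int_{Z_1}F'=\int\phi X^gw^{g-1}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flag}]
Let $\alpha_0,\beta_0$ be the classes formed from $\sL(-dp)$, normalized
along $p$. Then
\[
\alpha=\alpha_0+d^2\psi,\qquad\beta=\beta_0+d(2g-1)\psi .
\]
On our family, $\alpha_0$ and $\beta_0$ come from the product $\mathcal A$
of the Jacobians of the tails.

Let $\Sigma_b\subset\Grass$ be the Schubert variety imposing
ramification $b$ at $p$. Consider a point of $\Sigma_b$ in the support
of $i^![\sG]$, and suppose its line bundle is nontrivial on $n$ tails.
By (b) and (c), $|b|+rg+n\le(r+1)(d-r)$, that is, $n\le\rho-|b|$. So
these points have an image in $\mathcal A$ of dimension at most
$\rho-|b|$. Every monomial of degree $\rho+1-|b|$ in $\alpha_0,\beta_0$
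vanishes on that image. Therefore $i^*$ kills the part of codimension
one of
\[
\eta_*\bigl([\Sigma_b]\,e^{(t\beta_0-s\alpha_0)/2}\cap[\sG]\bigr).
\]

The jet bundle has Chern roots $0,\psi,\dots,d\psi$. By the
Kempf--Laksov formula \cite{KL}, $[\Sigma_b]$ is obtained from the
bialternant formula for $\sigma_b$ by replacing each power $x^a$ in the
numerator with
\[
x(x+\psi)\cdots\bigl(x+(a-1)\psi\bigr)
=\bigl(1+\tfrac\psi2x\partial_x^2\bigr)x^a+O(\psi^2).
\]
Let $\Upsilon=\prod_{i<j}(x_i-x_j)$ and
$\mathcal D\phi=\Upsilon^{-1}\sum_jx_j\partial_j^2(\Upsilon\phi)$. Then
$\sigma_b=[\Sigma_b]-\frac\psi2\mathcal D\sigma_b+O(\psi^2)$. Using
Theorem~\ref{divisors} in codimension zero, we get
\[
i^*\mathsf D=\frac{i^*\psi}2\int X^gw^g
\Bigl(\bigl(td(2g-1)-sd^2\bigr)\phi-\mathcal D\phi\Bigr).
\]
Now integrate by parts, with $H=X^{-\chi}w^g$. The polynomial
$\sum_j\partial_j^2(x_j\Upsilon)$ is alternating of degree less than that
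of $\Upsilon$, so it vanishes. Using
$x_j\partial_jH=-\bigl(\chi+g/(wx_j)\bigr)H$, we obtain
\[
\frac{\sum_j\partial_j^2(x_j\Upsilon H)}{\Upsilon H}
=\chi(\chi-1)y_1+\frac{(2\chi-1)gy_2+gy_1^2}w+\frac{g(g-1)y_3}{w^2}.
\]
This gives the stated value of $A^\circ$.
\end{proof}

\section{Appendix}

\begin{prop}\label{nodivisor}
Let $g\ge3$ and $\rho\ge0$. Outside a closed subset of codimension at
least two in $\Mi$, the stack of torsion-free $\grd$'s has fibers of
dimension $\rho$. In particular it is flat there, and its determinantal
class is its fundamental class.
\end{prop}

\begin{proof}
The fiber has dimension $\rho$ for cuspidal rational curves
\cite[Section~4]{EH83}. By semicontinuity the same holds for the general
smooth curve and the general irreducible nodal curve. It remains to
treat the general point $C$ of an irreducible divisor $D\subset\M_g$.

We claim the following, for any $r'$ with $g-d+r'\ge1$. \emph{If
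$W^{r'}_d(C)$ is nonempty of dimension $n>\rho'=\rho(g,r',d)$, then $n=0$
and $\rho'=-1$.} This suffices. Indeed, the part of $G^r_d(C)$ where
$h^0(L)=r'+1$ has dimension at most
\[
\dim W^{r'}_d(C)+(r+1)(r'-r)
=\rho+\bigl(\dim W^{r'}_d(C)-\rho'\bigr)-(r'-r)(g-d+r').
\]
By the claim this is at most $\rho$, both for $r'=r$ and for $r'>r$. The
nonspecial part has dimension at most $\rho$ in any case.

To prove the claim, note that over every point of compact type of
$\overline D$, the line bundles of limit $\mathfrak g^{r'}_d$'s form a
set of dimension at least $n$. By (b) and (c), $\overline D$ therefore
contains no rational tree with $g$ elliptic tails. Write
$[\overline D]=a\lambda-\sum b_i\delta_i$, where $a>0$. By
\cite[Theorem~3.1]{EH87} it follows that $b_i=i(g-i)b_1/(g-1)$ for
$i\ge1$.

Map $\Mb_{2,1}$ to $\Mb_g$ by attaching a general pointed curve $(C',o)$
of genus $g-2$. The class of $\overline D$ pulls back to
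\[
\Bigl(\frac a{10}-b_0\Bigr)\delta_0+\Bigl(\frac a5-b_1\Bigr)\delta_1+b_2\psi,
\]
where $b_2=b_1$ if $g=3$. This is not a multiple of $\delta_0$. The
preimage of $\overline D$ does not contain the divisor $\delta_1$, since
otherwise degenerating $C'$ would produce a rational tree with elliptic
tails in $\overline D$. So $\overline D$ contains a curve $C'\cup_oY$
with $Y$ smooth of genus two.

Apply (c) to $M\in\Pic^0(Y)$. The aspect on $C'$ has weight at least
$2r'+2$ for $M$ outside a curve, at least $2r'+1$ for $M$ outside a
finite set, and at least $2r'$ for every nontrivial $M$. For trivial $M$
it has weight at least $2r'-1$. By (a), the line bundles with $M$
nontrivial form a set of dimension at most $\rho'$. Those with $M$
trivial form a set of dimension at most $\rho'+1$. Hence $n=\rho'+1$.

Now let $C$ be very general in $D$, and let $Z$ be an $n$-dimensional
component of $W^{r'}_d(C)$. By the bounds just proved, $Z$ specializes
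to a cycle in $\Pic^d(C')\times\{0\}$. The Jacobians form a smooth proper
family, so cup product with $[Z]$ kills a nonzero class in $H^1$. By the
Hodge decomposition it kills a nonzero holomorphic form $\xi$.

Suppose $n\ge1$. Then $\int_Z\xi\wedge\bar\xi\wedge\Theta^{n-1}=0$, so
$\xi$ vanishes on $Z$. Thus $Z-Z$ generates a proper nonzero abelian
subvariety. But by \cite{CGT}, curves whose Jacobians have endomorphism
ring larger than $\mathbf Z$ depend on at most $2g-2$ moduli, and
$\dim D=3g-4>2g-2$. So $n=0$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMP} Y.~Bae, S.~Molcho, A.~Pixton, \emph{Fourier transforms and Abel--Jacobi theory}, arXiv:2506.06116.
\bibitem{Be} F.~Benirschke, \emph{Tautological classes of strata of exact differentials}, arXiv:2304.04064.
\bibitem{CGT} C.~Ciliberto, G.~van der Geer, M.~Teixidor i Bigas, \emph{On the number of parameters of curves whose Jacobians possess nontrivial endomorphisms}, J. Algebraic Geom. \textbf{1} (1992).
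\bibitem{CK} I.~Ciocan-Fontanine, B.~Kim, \emph{Wall-crossing in genus zero quasimap theory and mirror maps}, Algebr. Geom. \textbf{1} (2014); \emph{Higher genus quasimap wall-crossing for semipositive targets}, J. Eur. Math. Soc. \textbf{19} (2017).
\bibitem{EH83} D.~Eisenbud, J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983).
\bibitem{EH86} D.~Eisenbud, J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986).
\bibitem{EH87} D.~Eisenbud, J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. \textbf{90} (1987).
\bibitem{EH89} D.~Eisenbud, J.~Harris, \emph{Irreducibility of some families of linear series with Brill--Noether number $-1$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).
\bibitem{FP} C.~Faber, R.~Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. \textbf{7} (2005).
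\bibitem{FJP} G.~Farkas, D.~Jensen, S.~Payne, \emph{The Kodaira dimensions of $\Mb_{22}$ and $\Mb_{23}$}, arXiv:2005.00622.
\bibitem{FT} G.~Farkas, N.~Tarasca, \emph{Pointed Castelnuovo numbers}, arXiv:1501.04882.
\bibitem{Gi} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).
\bibitem{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).
\bibitem{JK} L.~Jeffrey, F.~Kirwan, \emph{Localization for nonabelian group actions}, Topology \textbf{34} (1995).
\bibitem{KL} G.~Kempf, D.~Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. \textbf{132} (1974).
\bibitem{Kh} D.~Khosla, \emph{Tautological classes on moduli spaces of curves with linear series and a push-forward formula when $\rho=0$}, arXiv:0704.1340.
\bibitem{MOP} A.~Marian, D.~Oprea, R.~Pandharipande, \emph{The moduli space of stable quotients}, Geom. Topol. \textbf{15} (2011).
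\bibitem{Ma} S.~Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.
\bibitem{PP} R.~Pandharipande, A.~Pixton, \emph{Relations in the tautological ring of the moduli space of curves}, arXiv:1301.4561.
\bibitem{Ta} N.~Tarasca, \emph{Brill--Noether loci in codimension two}, arXiv:1201.4948.
\end{thebibliography}

\end{document}
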